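\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,array,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PH}{\mathcal H}
\newcommand{\MP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\title[Boundaries of main hyperbolic components]{Geometrically finite polynomials on boundaries of main hyperbolic components: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of Luo's classification of the geometrically finite polynomials on the boundary of the main hyperbolic component $\PH_d$. We show that a pointed Hubbard tree is iterated-simplicial exactly when no Julia point is mapped beyond itself, as seen from the marked point. Each such tree is realized by a polynomial which we move into $\PH_d$ by finitely many small perturbations. The theory of degenerating Blaschke products is not needed.
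\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

A polynomial of degree $d\ge2$ is \emph{hyperbolic} when each critical orbit tends to an attracting cycle or to infinity. It is \emph{geometrically finite} when each critical point in its Julia set has a finite orbit. The components of the hyperbolic locus are well understood \cite{Milnor12}, but their boundaries are not. For the component $\PH_d$ containing $z^d$, Luo \cite{Luo} determined the combinatorics of all geometrically finite boundary points. His proof reaches the boundary from the inside, by degenerating Blaschke products. In this paper, we go in the opposite direction.
\begin{itemize}
\item We replace the inductive description of the trees by a single condition, a combinatorial form of the Schwarz lemma. Its necessity has a very short proof.
\item For each tree satisfying the condition, we construct one polynomial, without any reference to $\PH_d$.
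\item We move this polynomial into $\PH_d$ by finitely many small perturbations. Each of them removes attracting petals or takes a critical point off the Julia set.
\end{itemize}
The table shows what replaces the main parts of the original argument.

\begin{center}
\begin{tabular}{|p{0.46\textwidth}|p{0.46\textwidth}|}
\hline
\textbf{The proof in \cite{Luo}} & \textbf{This paper}\\ \hline\hline
Quasi-invariant trees, rescaling limits, realization of angled tree maps & One explicit family of unicritical Blaschke products\\ \hline
Admissible splittings of branch points & One local statement on parabolic points\\ \hline
Uniform bounds carried through the levels & Induction on one integer\\ \hline
Hausdorff limits of trees, to identify the limit polynomial & A finiteness lemma and a count of rays\\ \hline
\end{tabular}
\end{center}

\subsection*{Main hyperbolic component}
Let $\MP_d$ be the space of monic centered polynomials of degree $d$. The \emph{main hyperbolic component} $\PH_d\subseteq\MP_d$ consists of the polynomials whose critical points all lie in the immediate basin of one attracting fixed point \cite{Milnor12}. Fatou components will always be bounded ones.

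Let $f\in\MP_d$ be geometrically finite with connected Julia set. By \cite{Haissinsky00}, there is a post-critically finite $P\in\MP_d$ and a conjugacy $J(P)\to J(f)$ that matches the landing points of external rays of equal angles. We call $P$ the \emph{model} of $f$. Both Julia sets are locally connected, so the conjugacy extends to a homeomorphism of $\C$ that matches rays and Fatou components.

A \emph{pointed Hubbard tree} $(H,p)$ is the Hubbard tree of a post-critically finite $P\in\MP_d$, together with a fixed point $p\in H$. Suppose that $f\in\partial\PH_d$ is geometrically finite, that $f_n\to f$ with $f_n\in\PH_d$, and that the attracting fixed points of $f_n$ tend to $\hat p$. Following \cite{Luo}, the pointed Hubbard tree of $f$ is the tree $H$ of its model, with $p$ chosen as follows. If $\hat p$ is attracting, $p$ is the center of the corresponding Fatou component. If $\hat p$ is parabolic, $p$ is the corresponding Julia point, provided it lies in $H$. Otherwise $\hat p$ is not a cut point, and $p$ is the center corresponding to its immediate basin.

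A pointed Hubbard tree is \emph{iterated-simplicial} if it arises from the trivial tree $\{p\}$ by finitely many pointed simplicial tunings; we recall this operation in \S\ref{sec:trees}. We call it \emph{inward} if no Julia point $z$ separates $p$ from an iterate $P^n(z)$ in the filled Julia set of $P$.

\begin{theorem}\label{thm:main}
For a pointed Hubbard tree $(H,p)$ of degree $d\ge2$, the following are equivalent.
\begin{enumerate}
\item $(H,p)$ is the pointed Hubbard tree of a geometrically finite polynomial on $\partial\PH_d$.
\item $(H,p)$ is inward.
\item $(H,p)$ is iterated-simplicial.
\end{enumerate}
\end{theorem}

The equivalence of (1) and (3) is the main theorem of \cite{Luo}, Theorem 1.1 there. We use no result of that paper. We do not discuss its theorems on Blaschke products and self-bumps.

\subsection*{Balanced polynomials}
The hard implication is (2)$\Rightarrow$(1). It comes from a criterion for a given polynomial to lie in $\overline{\PH_d}$. Let $m(x)$ denote the number of attracting petals at a periodic point $x$, so that $m(x)=0$ if $x$ is repelling.

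\begin{defn}
Let $f\in\MP_d$ be geometrically finite with connected Julia set, and let $p$ be a non-repelling fixed point. The pair $(f,p)$ is \emph{balanced} if
\begin{itemize}
\item[(B1)] $f$ has no attracting cycle in $\C$, except possibly $p$;
\item[(B2)] exactly $m(x)+1$ rays land at each periodic point $x\ne p$, and exactly $m(p)$ rays land at $p$ if $p$ is parabolic;
\item[(B3)] the critical points attracted to any one cycle of petals lie in one grand orbit.
\end{itemize}
\end{defn}

\begin{theorem}\label{thm:bal}
If $(f,p)$ is balanced, then $f$ is a limit of polynomials in $\PH_d$ whose attracting fixed points tend to $p$.
\end{theorem}

\subsection*{Notes and references}
Several ideas here go back to \cite{Luo}. Condition (b) of Lemma \ref{lem:inward} is a form of the restriction on periodic cut points found there. The quotient tree of \S\ref{sec:trees} is a version of Luo's pointed simplicial quotient. Condition (B3) plays the role of his almost unicritical return maps, and the limits of Riemann maps in \S\ref{sec:model} have a counterpart in his \S6.

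Our clusters are close to the Fatou trees of Cao, Wang and Yin \cite{CWY}. Their Example 6.2 shows that a parabolic basin with two independent critical orbits can keep a polynomial off $\partial\PH_4$. Perturbations of Misiurewicz maps along the boundary of a hyperbolic component are studied in \cite{GWW}. Chains of bifurcations starting from $\PH_d$ are studied in \cite{LP,GZ}.

The polynomials of \S\ref{sec:model} are of the kind produced by pinching \cite{HT04,CT18}; we construct them directly. Perturbing by a polynomial of high degree and then straightening is a device from \cite{DH85,Shishikura87}. Proposition \ref{prop:gate} belongs to the theory of parabolic implosion of Douady and Lavaurs \cite{Douady94}. For several petals, this theory and its comparison with polynomial vector fields were developed by Oudkerk \cite{Oudkerk}. We prove the little that we need. The stability argument for rays is that of \cite[Lemma B.1]{GM93}. Classical facts on petals, critical orbits and the landing of periodic rays are used as in \cite{Milnor06}.

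\subsection*{Outline of the paper}
The equivalence of (2) and (3) is proved in \S\ref{sec:trees}, and the implication (1)$\Rightarrow$(2) in \S\ref{sec:nec}. In \S\ref{sec:model}, we realize every inward tree by a balanced pair. The local perturbation is treated in \S\ref{sec:gate}. Theorems \ref{thm:bal} and \ref{thm:main} are proved in \S\ref{sec:boundary}.

\section{Pointed Hubbard trees}\label{sec:trees}

In this section, we prove the combinatorial part of Theorem \ref{thm:main}.

\begin{prop}\label{prop:comb}
A pointed Hubbard tree is iterated-simplicial if and only if it is inward.
\end{prop}

\subsection*{Invariant trees}
Let $P$ be post-critically finite, with filled Julia set $K$ and Julia set $J$. Write $\delta(v)$ for the local degree at $v$. Points $x,y\in K$ are joined by a unique \emph{regulated arc} $[x,y]$, which crosses Fatou components along internal rays. If it has no critical point in its interior, $P$ maps it homeomorphically onto a regulated arc. The \emph{branches} at $x\in J$ are the components of $K-\{x\}$. They correspond to the germs of regulated arcs at $x$, and also to the sectors between the rays landing at $x$.

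An \emph{invariant tree} is the regulated hull of a finite forward invariant set containing the critical points. Its vertices may be any such set that generates it and includes its branch points. The smallest invariant tree is $H$. We use two results of Poirier \cite[Theorem A and Proposition I.3.3]{Poirier}.
\begin{itemize}
\item[(P1)] Consider a finite tree with a map on its vertices, local degrees $\delta$, and rational angles between incident edges. Call a vertex Julia if it never enters a critical cycle. Suppose that adjacent vertices have distinct images, that the map multiplies angles at $v$ by $\delta(v)$, and that angles at a periodic Julia vertex of valence $k$ are multiples of $1/k$. Suppose also that the tree is \emph{expanding}: any two adjacent Julia vertices have non-adjacent iterates. If $D=1+\sum(\delta(v)-1)\ge2$, then the tree is an invariant tree of a post-critically finite polynomial of degree $D$, unique up to affine conjugacy. Conversely, invariant trees have these properties.
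\item[(P2)] Every periodic cut point of $J$ lies in $H$, and each of its branches meets $H$.
\end{itemize}

\begin{lem}\label{lem:arc}
If $P^n$ fixes $x\in J$ and maps $[x,b]$ homeomorphically onto itself, then $[x,b]$ starts with an internal ray.
\end{lem}
\begin{proof}
Since $x$ is repelling, the orbit of a nearby point of $(x,b]$ moves monotonically away from $x$. It converges to a fixed point without reaching it, so it lies in the Fatou set.
\end{proof}

\begin{lem}\label{lem:bdry}
Let $p$ be a fixed point with $2\le\delta(p)<d$, and let $U$ be its Fatou component. Then $\partial U$ contains a critical point or a periodic cut point.
\end{lem}
\begin{proof}
Suppose that $\partial U$ contains no critical point. Then some critical point lies outside $\overline U$, so the finite set of points where $H$ leaves $\overline U$ is nonempty. Near each point of $\partial U$, the map $P$ is a homeomorphism preserving $\overline U$ and its complement. So this set is forward invariant, and it contains a periodic point.
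\end{proof}

\subsection*{Inward trees}
Let $p$ be a fixed point of $P$, and let $T$ be an invariant tree having $p$ as a vertex. We say that $z$ \emph{overshoots} if $z\in[p,P^n(z))$ for some $n\geq1$. Thus inward means that no Julia point overshoots. A \emph{cycle of edges} is a sequence $e_0,e_1,\dots,e_n=e_0$ with $e_{i+1}\subseteq P(e_i)$. A point $b$ \emph{follows} the cycle if $P^i(b)\in e_i$ for all $i$ and $P^n(b)=b$. The \emph{outer} endpoint of an edge is the one further from $p$.

\begin{lem}\label{lem:inward}
The following are equivalent.
\begin{itemize}
\item[(a)] No Julia point overshoots.
\item[(b)] At each periodic Julia point, every branch not containing $p$ starts with an internal ray.
\item[(c)] No Julia point and no center of a Fatou component overshoots.
\item[(d)] Every cycle of edges of $T$ is followed by the outer endpoint of $e_0$.
\end{itemize}
\end{lem}
\begin{proof}
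(a)$\Rightarrow$(b). Some iterate fixes the periodic point $x$ and the germ of the branch. As $x$ is repelling, all points of a short arc $(x,z]$ in the branch overshoot. So this arc lies in the Fatou set.

(b)$\Rightarrow$(c). Suppose $z\in[p,F(z))$, where $F=P^n$ and $z$ is a Julia point or a center. Let $\rho$ retract the finite tree $F([p,z])$ onto $[p,F(z)]$, and let $y$ be the last fixed point of $\rho F$ in $[p,z]$. Then $\rho F$ moves the points of $(y,z]$ away from $p$. Since $\rho$ is locally constant off $[p,F(z)]$, the map $F$ fixes $y$ and the germ of $[y,z]$, and it repels along this germ. Hence $y\in J$. By (b), $[y,z]$ starts with an internal ray. The center at its other end is a fixed point in $(y,z]$, which is a contradiction.

Clearly (c)$\Rightarrow$(a).

(c)$\Rightarrow$(d). The points with itinerary $e_0,\dots,e_n$ form an interval, which $P^n$ maps homeomorphically onto $e_0$. Let $z$ be its point that maps to the outer endpoint $b$. It is a Julia point or a center, and it overshoots unless $z=b$.

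(d)$\Rightarrow$(b). The periodic point $x$ is $p$ or a cut point, so by (P2) the germ of the branch lies in $T$. The edges containing its iterates form a cycle, which is followed by $x$ and by the outer endpoint $b\neq x$. So $P^n$ maps $[x,b]$ homeomorphically onto itself, and Lemma \ref{lem:arc} applies.
\end{proof}

The \emph{root} of a Fatou component $\Omega\not\ni p$ with center $c$ is the point where $[p,c]$ meets $\partial\Omega$. Let $r(x)$ be the number of periodic components with root $x$.

\begin{lem}\label{lem:root}
Let $(H,p)$ be inward. Then $P$ sends the root of each periodic component $\Omega\not\ni p$ to the root of $P(\Omega)$. The number of rays landing at a periodic point $x\in J$ is $r(x)+1$ if $x\ne p$, and $r(x)$ if $x=p$.
\end{lem}
\begin{proof}
If the first claim fails, the path $P([p,c])$ arrives at $P(c)$ from a direction other than that of $p$. So it has passed through $P(c)$ before, and some center $z\in[p,c)$ has $P(z)=P(c)$. As $c$ is periodic, $z$ overshoots, contrary to (c). The second claim follows from (b).
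\end{proof}

\subsection*{Pointed simplicial tuning}
We recall the operation from \cite[\S5]{Luo}. A tree is \emph{simplicial} if, for some choice of vertices, every edge is mapped homeomorphically onto an edge. Suppose $\delta(p)\ge2$, and let $W$ be the set of vertices of $H$ that eventually map to $p$. For $w\in W$, the tree meets the closed Fatou component of $w$ in a \emph{star} of internal rays. We add the tips of these stars to the vertex set, and we give the rays their angles in B\"ottcher coordinates. Choose monic polynomials $Q_w$ of degree $\delta(w)$, and a fixed point $p'$ of $Q=Q_p$, with the following properties.
\begin{itemize}
\item $Q$ is post-critically finite, and the hull of its Hubbard tree and $p'$ is simplicial.
\item Under $Q_w,Q_{P(w)},\dots$, each critical point of $Q_w$ ends in a critical cycle of $Q$, or in a cycle on the boundary of a Fatou component of $Q$.
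\end{itemize}
Put $K_p=K(Q)$ and $K_w=Q_w^{-1}(K_{P(w)})$. Let $T_w\subseteq K_w$ be the hull of the points of these critical orbits, of $p'$ if $w=p$, and of the landing points of the external rays whose angles are those of the star at $w$. Replace each star by $T_w$, attaching each tip at the corresponding landing point. Finally, keep only the hull $H'$ of the critical orbits. If $p'\in H'$, then $(H',p')$ is a \emph{pointed simplicial tuning} of $(H,p)$.

We allow $p'$ to be an extra endpoint added to the Hubbard tree of $Q$. This is how the operation is used in \cite{Luo}, where the inserted tree is a maximal simplicial subtree through the marked point.

\begin{proof}[Proof of Proposition \ref{prop:comb}]
The trivial tree is inward. Let $(H',p')$ be a tuning of an inward tree $(H,p)$. It suffices to check (d) before the final pruning. In a simplicial tree, a periodic germ lies on a periodic edge. So $(Q,p')$ satisfies (b), by (P2) and Lemma \ref{lem:arc}, and hence (d) holds in $T_p$. Since $T_w$ maps into $T_{P(w)}$, a cycle of edges either lies in $T_p$ or consists of \emph{old} edges, that is, edges of $H$ outside the stars. Collapsing the stars in one tree and the $T_w$ in the other gives the same tree with the same vertex map. So the old edges have the same cycles and the same outer endpoints in both trees, and (d) is inherited from $H$.

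Conversely, let $(H,p)$ be inward and nontrivial. We show that it is a tuning of an inward tree $(H_0,p_0)$ with $\delta(p_0)>\delta(p)$. Induction on $d-\delta(p)$ then finishes the proof.

\emph{Step 1: clusters.} Call two points of $H$ equivalent if the arc between them contains finitely many Julia points. The classes, called \emph{clusters}, are connected, and $P$ maps each cluster into a cluster. Let $N$ be the cluster of $p$. Let $\mathcal C$ be the set of clusters that eventually map into $N$ and contain $p$, a branch point, or a point of a critical orbit. It is finite and forward invariant. Put $\delta(C)=1+\sum_{v\in C}(\delta(v)-1)$.

The cluster $N$ contains a critical point other than $p$, so $\delta(N)>\delta(p)$. Indeed, if $p\in J$, then (b) attaches a cycle of Fatou components to $p$, and this cycle has a critical center. If $p$ is a center, apply Lemma \ref{lem:bdry}, and use (b) in the same way at the periodic cut point.

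Each $C\in\mathcal C$ is open in $H$. Otherwise some germ of $H$ at a point of $C$ contains infinitely many Julia points, and so do its iterates. There are only finitely many such germs at points of $N$, so one of them is periodic. It does not point towards $p$, which contradicts (b).

Thus $T_C=\overline C$ is attached to the rest of $H$ only at the points of $\overline C-C$, which we call \emph{tips}. They are endpoints of $T_C$ and lie in no cluster of $\mathcal C$. The map $P$ sends tips of $C$ to tips of the image cluster. Let $S$ be the hull of $p$, the branch points in $N$ and the points of critical orbits in $N$. It is invariant and meets $J$ in a finite set. We add the tips, and all Julia points and centers of $S$, to the vertex set. Then $S$ is simplicial.

\emph{Step 2: the inserted polynomials.} In each $T_C$, give the tips local degree $1$. The other vertices keep their degrees, their edges and their angles. Then $T_N$ inherits the conditions of (P1) from $H$, so it is an invariant tree of a monic polynomial $Q_N$ of degree $\delta(N)$. Put $K_N=K(Q_N)$.

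Suppose that $C$ maps into $C'$ and that $T_{C'}$ is already embedded in $K_{C'}$. The map $T_C\to T_{C'}$, with its degrees and angles, extends to a branched covering of the plane of degree $\delta(C)$ with no further critical points. Pulling back the complex structure makes it a monic polynomial $Q_C$, and embeds $T_C$ in $K_C=Q_C^{-1}(K_{C'})$.

All critical orbits end at periodic vertices of $S$. By Lemma \ref{lem:arc}, those of Julia type lie on boundaries of Fatou components of $Q_N$. So the $Q_C$, with $p'=p$, have the two properties required for tuning. Exactly one external ray of $K_C$ lands at each tip $x$, by (P2) for periodic tips and by pulling back for the others. Its angle satisfies $t(P(x))=\delta(C)\,t(x)$.

\emph{Step 3: the quotient.} Form $H_0$ by replacing each $T_C$ with a star. Its center $w_C$ has degree $\delta(C)$, and it has one edge of angle $t(x)$ for each tip $x$. Put $p_0=w_N$. Star edges map to star edges. The remaining vertices keep their images, degrees and angles. An edge between Julia vertices is an edge of $H$, so $H_0$ is expanding and (P1) applies. Every endpoint of $H_0$ lies in a critical orbit, because the same holds in $H$. Hence $H_0$ is a Hubbard tree of degree $d$.

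The star edges are internal rays: otherwise Lemma \ref{lem:arc} would put a periodic center, hence a vertex, inside a periodic star edge. The angles $t(x)$ are compatible with the dynamics, so they are the angles in suitable B\"ottcher coordinates. Tuning $(H_0,p_0)$ by the $Q_C$ therefore puts back the trees $T_C$ and returns $(H,p)$. The external angles can be matched by conjugating the quotient polynomial by a $(d-1)$-st root of unity.

Finally, a cycle of edges of $H_0$ is either the orbit of a periodic star edge, which is followed by its tip, or a cycle of edges of $H$. So $(H_0,p_0)$ satisfies (d).
\end{proof}

\section{The necessary condition}\label{sec:nec}

\begin{prop}\label{prop:nec}
The pointed Hubbard tree of a geometrically finite $f\in\partial\PH_d$ is inward.
\end{prop}
\begin{proof}
Suppose that some Julia point of the model overshoots. Then two rays of $f$, landing at a common point $z$, separate $\hat p$ from some $f^k(z)$. This is also true when $p$ is the center attached to a parabolic $\hat p$, since $\hat p$ is then not a cut point. Choose a closed disk $\Delta$ about $z$ so small that $\Delta$ and the two rays separate $\hat p$ from $f^k(\Delta)$. Truncate the rays in the interior of $\Delta$. Truncated rays move continuously with the polynomial. So for $g=f_n$ with $n$ large, $\Delta$ and two rays of $g$ separate the attracting fixed point $p_g$ from $g^k(\Delta)$.

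Let $D_0$ be a small forward invariant disk about $p_g$, disjoint from $\Delta$. Let $D_j$ be the component of $g^{-kj}(D_0)$ containing $p_g$. These sets exhaust the basin of $p_g$, whose boundary is $J(g)$. The interior of $\Delta$ contains a repelling periodic point of $f$, hence one of $g$. So there is a least $j\ge1$ such that $D_j$ meets $\Delta$. Then $D_{j-1}\supseteq g^k(D_j)$ is connected, contains $p_g$ and meets $g^k(\Delta)$. But it avoids $\Delta$ and all rays, which is a contradiction.
\end{proof}

\section{Realizing inward trees}\label{sec:model}

In this section, we turn the superattracting cycles other than $p$ into cycles of petals at their roots.

\begin{prop}\label{prop:model}
Let $(H,p)$ be a nontrivial inward tree, with polynomial $P$. There is a balanced pair $(f,\hat p)$ with model $P$. If $p$ is a center, $\hat p$ is an attracting point in the corresponding Fatou component. If $p\in J(P)$, then $\hat p$ is the corresponding point of $J(f)$.
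\end{prop}

We use Thurston's rigidity theorem with marked points \cite{BCT}: if two post-critically finite polynomials are combinatorially equivalent relative to finite forward invariant sets containing their critical orbits, then the resulting bijection of these sets is induced by an affine conjugacy.

\subsection*{A family of Blaschke products}
Identify each Fatou component of $P$ with $\D$, so that $P$ acts by power maps. By Lemma \ref{lem:root}, we may assume that the roots of periodic components are at $1$. Select one component $\Omega$ in each cycle other than that of $p$, and let $k\geq 2$ be the degree of its return map. For $0\le s\le1$ put $a=s(k-1)/(k+1)$. Post-compose every power map into $\Omega$ with $z\mapsto(z+a)/(1+az)$. We obtain a Blaschke product $B_{\Omega',s}$ for every component $\Omega'$, and the return map of $\Omega$ becomes
\[
B_s(z)=\frac{z^k+a}{1+az^k}.
\]
For $s<1$, it has an attracting fixed point $\alpha_s\in[0,1)$. As $s\to1$, both $\alpha_s$ and its multiplier tend to $1$. The map $B_1$ has a triple fixed point at $1$, and $\D$ is the basin of one of its two petals.

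Quasiconformal surgery can replace the dynamics in finitely many Fatou components by Blaschke products of the same degrees, as long as the return maps have fixed points in $\D$ (\cite[\S5]{McM88}, \cite[\S5]{Milnor12}). So for $s<1$ there is $f_s\in\MP_d$ with model $P$, and there are Riemann maps $\phi_{\Omega',s}$ onto its Fatou components, such that
\[
f_s\circ\phi_{\Omega',s}=\phi_{P(\Omega'),s}\circ B_{\Omega',s}
\]
and the roots of periodic components are at $1$. For preperiodic $y\in J(P)$, let $y_s$ be the corresponding point of $J(f_s)$. The connectedness locus is compact. So along some sequence $s\to1$ we have $f_s\to f$, $\phi_{\Omega',s}\to\phi_{\Omega'}$ and $y_s\to\hat y$, for all $\Omega'$ and $y$.

\begin{lem}\label{lem:fatou}
The maps $\phi_{\Omega'}$ are Riemann maps onto the distinct Fatou components of $f$, and $f$ is geometrically finite. The component of $p$, if there is one, is attracting. The other periodic components are parabolic.
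\end{lem}
\begin{proof}
Let $\Omega$ be a selected component, of period $q$. The point $\phi_\Omega(0)$ is not in an attracting basin of $f$. Such a basin would persist, whereas the multiplier at $\alpha_s$ tends to $1$. In particular $\phi_\Omega$ is nonconstant, since a constant value would be a critical fixed point of $f^q$. So $\phi_\Omega$ is univalent. Its image lies in a periodic Fatou component whose return map has a critical point, hence in a parabolic basin. It induces a nonconstant holomorphic map between the quotient cylinders $\C/\Z$ of $B_1$ and of this basin. By Picard's theorem this map is onto. So every orbit in the basin meets $\phi_\Omega(\D)$.

If $p$ is a center, the superattracting fixed points of $f_s$ converge to one of $f$, and a fixed neighborhood of it lies in their immediate basins. So the corresponding limit map is univalent, and its image contains that fixed point.

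Pulling back, all $\phi_{\Omega'}$ are univalent. Their images are disjoint, and counting degrees shows that their union is completely invariant. So the union consists of the full basins just found, and each image is a Fatou component. The remaining critical points are of the form $\hat y$, and they eventually land on non-attracting cycles. Hence $f$ is geometrically finite and has no other Fatou components.
\end{proof}

Let $Y$ consist of the critical orbits of $P$, the roots of the periodic components, and $p$. It is finite and forward invariant.

\begin{lem}\label{lem:collide}
We have $m(\hat v)=r(v)$ for every root $v$ of a periodic component, and $f$ has no other parabolic points. The map $y\mapsto\hat y$ is injective on $Y\cap J(P)$.
\end{lem}
\begin{proof}
Let $\Omega$ be a selected component, of period $q$. On $[\alpha_s,1)$, the hyperbolic distance from $x$ to $B_s(x)$ tends to $0$ uniformly. The maps $\phi_{\Omega,s}$ are uniformly bounded, so $|f_s^q(z)-z|\to0$ uniformly on the arc $\phi_{\Omega,s}([\alpha_s,1])$. A Hausdorff limit of these arcs is therefore a connected set of fixed points of $f^q$, that is, a point. So $v_s$ has the same limit as the $r(v)$ attracting points in the components with root $v$.

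Let $n$ be any common multiple of the periods of the periodic components. The fixed points of $f_s^n$ are simple. The sum of $(\text{multiplicity}-1)$ over the fixed points of $f^n$ is the number of petals of $f$, which is $\sum_v r(v)$ by Lemma \ref{lem:fatou}. The collisions already found account for this whole sum, so there are no others. This proves the first claim. It also shows that distinct periodic points of $J(P)$ have distinct limits.

Now let $y\ne y'$ in $Y\cap J(P)$ have the same limit $x$. We claim that two distinct points of $Y\cap J(P)$ have the limit $f(x)$. This is clear if $P(y)\ne P(y')$. Otherwise $f_s(y_s)$ has two distinct preimages near $x$, so some critical value other than $f_s(y_s)$ tends to $f(x)$. By Lemma \ref{lem:fatou}, it is a Julia critical value. This proves the claim, so we may assume that $x$ is periodic. Then $f$ is univalent near each point of the orbit of $x$, and the iterates of $y$ and $y'$ stay distinct. They end at distinct periodic points with the same limit, which is a contradiction.
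\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:model}]
Write $f_1=f$ and $\phi_{\Omega',1}=\phi_{\Omega'}$. Let $Y_s$ be the copy of $Y$ for $f_s$, in which the center of $\Omega'$ is represented by $\phi_{\Omega',s}(0)$. By the two lemmas, $Y_s\to Y_1$ without collisions. Choose homeomorphisms $h_s\to h_1$ of $\C$, compactly supported in the selected components, that send $\phi_{\Omega,s}(a)$ to $\phi_{\Omega,s}(0)$.

For each $s\le1$, the branched covering $h_s\circ f_s$ preserves $Y_s$, and in each Fatou component it is branched only at the center. So by the Alexander trick in each component, it is combinatorially equivalent to the model of $f_s$. For $s$ near $1$, it is also equivalent to $h_1\circ f$, since the maps, the marked sets and the local degrees converge. By rigidity, the model of $f$ is affinely conjugate to $P$, with $Y_1$ corresponding to $Y$. After conjugating $f$ by a root of unity, its model is $P$.

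Let $\hat p$ be the point of $Y_1$ corresponding to $p$. Then (B1) follows from Lemma \ref{lem:fatou}, and (B2) from Lemmas \ref{lem:root} and \ref{lem:collide}. Every critical orbit attracted to the cycle of a selected $\Omega$ passes through $\phi_\Omega(a)$, which gives (B3).
\end{proof}

\section{Perturbations of a parabolic point}\label{sec:gate}

In this section, we send one attracting petal into an adjacent repelling petal while the other petals survive. Let
\[
F(z)=z+z^{m+1}+O(z^{m+2}),\qquad w=-1/(mz^m),\qquad m\geq 1.
\]
The attracting and repelling \emph{petals} are the components of $\{\re w>w_0\}$ and $\{\re w<-w_0\}$, where $w_0$ is a large constant depending only on $F$. Let $R$ be the repelling petal in the direction $\arg z=0$, and $A$ the attracting petal in the direction $\arg z=\pi/m$. An \emph{unfolding} of $F$ is a holomorphic family
\[
G_\eps(z)=z+z^m\bigl(z-\eps+O(|z|^2+|\eps|^2)\bigr),\qquad G_0=F.
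\]
Inverse maps are the local branches at $0$.

\begin{prop}\label{prop:gate}
Let $a\in A$, and let $\gamma\subseteq R$ be a path from a point $y$ to $F^{-1}(y)$. Fix a sufficiently large $j$, and put $a'=F^j(a)$, $y'=F^{-j}(y)$ and $\gamma'=F^{-j}(\gamma)$. For every unfolding there are nonzero $\eps_N\to0$ such that $G=G_{\eps_N}$ has the following properties.
\begin{enumerate}
\item $G^{2N}(a')=y'$ for large $N$.
\item Let $V$ be a neighborhood of $\gamma'$. For large $N$, there is a path from $a'$ to $y'$ all of whose points have forward $G$-orbits that meet $V$.
\item Let $L$ be a compact subset of an attracting petal other than $A$, or of a repelling petal other than $R$. For large $N$, the iterates of $G$, respectively $G^{-1}$, converge to $0$ on $L$.
\end{enumerate}
\end{prop}

\subsection*{The limiting vector field}
Put $z=N^{-1/m}\zeta$ and $\eps=N^{-1/m}\mu$. In these coordinates,
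\begin{equation}\label{eq:euler}
G_\eps^{\pm1}(\zeta)=\zeta\pm\tfrac1N\,\zeta^m\bigl(\zeta-\mu+o(1)\bigr),
\end{equation}
uniformly for bounded $\zeta$ and $\mu$. This is an Euler scheme for $\dot\zeta=\pm\zeta^m(\zeta-\mu)$. Let
\[
E(\xi)=(1-\xi)\exp\Bigl(\xi+\frac{\xi^2}2+\dots+\frac{\xi^{m-1}}{m-1}\Bigr),
\qquad\text{so that}\qquad
\frac{E'(\xi)}{E(\xi)}=-\frac{\xi^{m-1}}{1-\xi}.
\]
The function $\mu^{-m}\log E(\mu/\zeta)$ is a time coordinate for $\dot\zeta=\zeta^m(\zeta-\mu)$. Near $\infty$ it is asymptotic to $-1/(m\zeta^m)$. So in each attracting direction, exactly one solution $\alpha_\mu(t)$, $t>0$, comes from $\infty$ at time $0$. In each repelling direction there is one such solution $\beta_\mu(t)$ of the reversed equation. These \emph{separatrices} depend holomorphically on $\mu$, and
\begin{equation}\label{eq:E}
E\bigl(\mu/\alpha_\mu(t)\bigr)=\exp(\mu^mt),\qquad E\bigl(\mu/\beta_\mu(t)\bigr)=\exp(-\mu^mt).
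\end{equation}
Fix $\mu_0=\pi^{1/m}\exp(i\pi/2m)$, so that $\mu_0^m=i\pi$.

\begin{lem}\label{lem:field}
For $\mu=\mu_0$, the separatrices in the directions of $A$ and $R$ satisfy $\alpha(1)=\beta(1)$. The other $2m-2$ separatrices tend to $0$ as $t\to\infty$.
\end{lem}
\begin{proof}
By \eqref{eq:E}, in the coordinate $\xi=\mu_0/\zeta$ the separatrices are the $2m$ branches of $\{|E|=1\}$ at $0$. The function $E$ has no critical point other than $0$. So each branch either tends to $\infty$ or returns to $0$, forming a loop with another branch. The level set meets large circles in $2m-2$ points, so there is a loop. By the maximum principle, each bounded region cut out by the loops contains the only zero $\xi=1$ of $E$. So there is exactly one loop, and $|E|<1$ inside it.

The inside contains $(0,1]$, where $|E|<1$. Hence the loop consists of the branches $\arg\xi=\pm\pi/2m$, which correspond to $\arg\zeta=0$ and $\arg\zeta=\pi/m$. The zero is simple, so $E$ winds once along the loop. By \eqref{eq:E}, the loop takes time $2$.
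\end{proof}

\begin{lem}\label{lem:conv}
Let $L$ be a compact subset of an attracting petal, and suppose that the separatrix $\alpha_{\mu_0}$ in its direction is defined on $(0,t]$. Put $z_k=G_\eps^k(z)$. Uniformly for $z\in L$ and $\mu$ near $\mu_0$,
\[
N^{1/m}z_{\lfloor tN\rfloor}\to\alpha_\mu(t),\qquad
\sum_{k<tN}|z_{k+1}-z_k|\le C\,|\re w(z)|^{-1/m}+o(1),
\]
where $C$ depends only on $m$. The same holds for $G_\eps^{-1}$ and $\beta_\mu$ in the repelling petals.
\end{lem}
\begin{proof}
We have $w(G_\eps(z))=w(z)+1+O(|z|)+O(|\eps/z|)$, where the first error term depends only on $F$. Also $|\eps/z|^m=m|\mu|^m|w|/N$. So there is $\eta>0$ such that the total error is at most $1/2$ when $w_0\le|w|\le2\eta N$. Hence for large $N$,
\begin{equation}\label{eq:rough}
|w(z_k)-w(z)-k|\le k/2\qquad\text{for }k\le\eta N.
\end{equation}
Since $w/N=-1/(m\zeta^m)$, the rescaled points $N^{1/m}z_{\lfloor\tau N\rfloor}$ are bounded for $\tau$ in compact subsets of $(0,\eta]$. By \eqref{eq:euler}, any sequence of such orbits has a subsequence converging to a solution of the differential equation. By \eqref{eq:rough}, this solution comes from $\infty$ at time $0$ in the given direction, so it is $\alpha_\mu$. The convergence of Euler's method extends this up to time $t$.

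For $k\le\eta N$, the $k$-th step has length $O\bigl((\re w(z)+k/2)^{-1-1/m}\bigr)$ by \eqref{eq:rough}. The remaining $O(N)$ steps have length $O(N^{-1-1/m})$. Summing gives the second claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gate}]
(1) By Lemma \ref{lem:conv}, the holomorphic functions
\[
\mu\mapsto N^{1/m}\bigl(G_\eps^N(a')-G_\eps^{-N}(y')\bigr)
\]
converge near $\mu_0$ to $\alpha_\mu(1)-\beta_\mu(1)$. The limit vanishes at $\mu_0$. It is not identically zero, since by \eqref{eq:E} its zeros satisfy $\exp(2\mu^m)=1$. Hurwitz's theorem gives zeros $\mu_N\to\mu_0$. Put $\eps_N=N^{-1/m}\mu_N$.

(2) Extend $\gamma'$ by a short segment so that it ends at $G^{-1}(y')$. For large $N$ it still lies in $V$. Put $y_k=G^{-k}(y')$, so that $y_{2N}=a'$. By Koebe's distortion theorem for $F^{-j}$ on $R$, there is $C_0$, independent of $j$, such that $|z-y_0|\le C_0|y_1-y_0|$ for all $z\in\gamma'$ and large $N$. By Lemma \ref{lem:conv}, the length $\ell=\sum_{k<2N}|y_{k+1}-y_k|$ is as small as we like, if $j$ and then $N$ are large.

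For $z\in\gamma'$, let $\rho_k=|G^{-k}(z)-y_k|/|y_{k+1}-y_k|$. Comparing two difference quotients of $G^{-1}$ based at $y_k$ gives
\[
\rho_{k+1}\le\rho_k\bigl(1+C_1(1+\rho_k)|y_{k+1}-y_k|\bigr),
\]
where $C_1$ depends only on $F$. If $\ell$ is small, induction shows that $\rho_k\le2C_0$ for $k<2N$, and that $G^{-k}(z)$ stays in the domain of $G^{-1}$. The paths $G^{-k}(\gamma')$, $0\le k<2N$, together join $y'$ to $a'$.

(3) Here $m\ge2$. Put $u=\zeta^{1-m}/((m-1)\mu_0)$. Along the separatrix, $\dot u=1-\zeta/\mu_0\to1$, so $\re u\to+\infty$. By \eqref{eq:euler}, $G$ adds $\frac1N(1+O(\zeta)+o(1))$ to $u$. So for some $u_0$ and all large $N$, every orbit that enters $\{\re u>u_0\}$ converges to $0$. By Lemma \ref{lem:conv} with $t$ large, the orbits from $L$ enter this set. The repelling case is the same.
\end{proof}

\section{Boundary of $\PH_d$}\label{sec:boundary}

In this section, we prove the two theorems. Let $\kappa(f)$ be the total number of attracting petals of $f$ plus the number of critical points in $J(f)$.

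\begin{prop}\label{prop:step}
If $(f,p)$ is balanced and $f\notin\PH_d$, then $(f,p)$ is a limit of balanced pairs with smaller $\kappa$.
\end{prop}

\subsection*{Perturbations}
Let $h$ be a polynomial of any degree. Let $\chi$ be a smooth cutoff function, equal to $1$ on $\{|z|\le r\}$ and to $0$ on $\{|z|\ge2r\}$, with $r$ large. For small $\eps$, the map
\[
g_\eps=f+\eps\chi h
\]
is quasiregular of degree $d$. It is holomorphic off an annulus that each orbit visits at most once, and its Beltrami coefficient is $O(\eps)$. By the measurable Riemann mapping theorem, it is conjugate to a polynomial in $\MP_d$ by a quasiconformal map that tends to the identity as $\eps\to0$. These polynomials tend to $f$. We identify $g_\eps$ with its polynomial, and use the conjugacy to define its external rays.

We will perturb $f$ at a single point $v$, where we prescribe a jet of $h$. Let $Z$ be a finite set containing $p$, the critical points, the finite critical orbits, the parabolic cycles, and orbit segments that exhibit the relations in (B3). We require $h$ to vanish to high order on $Z-\{v\}$. At $v$, either $h$ vanishes and $v$ is not critical, or $h-1$ vanishes to high order. So $g_\eps$ has the same critical points as $f$, and it agrees with $f$ on $Z-\{v\}$. Parabolic cycles that avoid $v$ keep their multipliers and their petals, with uniform size. Any compact subset of their basins stays in the corresponding basin for small $\eps$. The same is true for the basin of $p$, if $p$ is attracting.

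We call a sequence $g_n=g_{\eps_n}$, with $\eps_n\to0$, \emph{controlled} if
\begin{itemize}
\item each critical orbit coincides with a finite orbit of $f$, or is attracted to $p$, or is attracted to a parabolic cycle of $f$ that is still parabolic;
\item the number of Fatou components and Julia points visited by the critical orbits is bounded independently of $n$.
\end{itemize}
Then $g_n$ is geometrically finite with connected Julia set. Since all critical orbits are accounted for, every cycle other than $p$ and those parabolic cycles is repelling. In particular, (B1) holds.

\subsection*{Counting rays}
The \emph{lamination} of a polynomial records which of its rays land together. The next lemma lets us treat rays of all periods at once.

\begin{lem}\label{lem:finite}
A controlled sequence has a subsequence with constant lamination.
\end{lem}
\begin{proof}
For some $M$, every critical orbit of the model of $g_n$ has at most $M$ points. The polynomials $P\in\MP_d$ with this property are those for which $P'$ divides $\prod_{0\le i<j\le M}(P^j-P^i)^d$, where $P^i$ is the $i$-th iterate. They form an affine algebraic set. It lies in the compact connectedness locus, so it is finite.
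\end{proof}

Individual rays are followed in the usual way. Let a ray of period $k$ land at $x$ for $f$, and let $L$ be a small compact neighborhood of a fundamental segment of it near $x$. For large $n$, the corresponding segment for $g_n$ lies in $L$. If the iterates of the local inverse of $g_n^k$ converge on $L$ to a point $x_n$, then the ray of $g_n$ lands at $x_n$. So a ray landing at a repelling point of $f$ lands, for large $n$, at the continuation of that point. A ray landing on a parabolic cycle that avoids $v$ keeps its landing point for large $n$.

\begin{lem}\label{lem:count}
Let $g_n$ be controlled, and let $\Theta$ be a set of angles of periodic rays that land, for $f$, on a parabolic cycle through $v$. Let $Y_n$ be a set of at least $\#\Theta$ repelling periodic points of $g_n$, of bounded period, that tend to this cycle. We allow $\Theta=Y_n=\emptyset$. Suppose that every periodic ray outside $\Theta$ that lands at a parabolic point of $f$ keeps its landing point for large $n$, and that this point remains parabolic. Then for infinitely many $n$:
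\begin{enumerate}
\item the rays in $\Theta$ land bijectively on $Y_n$;
\item each parabolic point of $g_n$ receives exactly those of its former rays that are not in $\Theta$;
\item each repelling periodic point of $g_n$ receives exactly one ray.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma \ref{lem:finite}, we may assume that the lamination is constant. The angles landing at points of bounded period then form a finite set independent of $n$. For large $n$, those outside $\Theta$ land at parabolic points or at continuations of repelling points of $f$, hence not in $Y_n$. Each point of $Y_n$ receives a ray, so (1) follows by counting.

Two periodic rays outside $\Theta$ land together for $f$ if and only if they do so for $g_n$ with $n$ large. As the lamination is constant, this holds for all $n$. By (B2) for $f$, two such rays can land together only at one of the finitely many parabolic points. This gives (2) and (3).
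\end{proof}

\subsection*{The inductive step}
Suppose that $p$ is attracting, with immediate basin $U$, and that $x\in\partial U$ is fixed by $F=f^q$. On the closed Jordan domain $\overline U$, the map $F$ is conjugate to a Blaschke product with an attracting fixed point in $\D$, for which $x$ is repelling. Hence:
\begin{itemize}
\item[$(*)$] there is a path in $U$ from a point $y$ to $F^{-1}(y)$ whose iterates under the local inverse of $F$ at $x$ stay in $U$ and shrink to $x$.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{prop:step}]
We distinguish three cases.

\textbf{Case 1: $p$ is parabolic.} Take $v=p$. Let $q$ be the order of its multiplier, and let $m=m(p)$. In an affine coordinate centered at $p$, we can choose the $1$-jet of $h$ so that $G=g_\eps^q$ has the form
\[
G(z)=z\bigl(1+z^m(1+\eta_1)-\eps(1+\eta_2)\bigr),\qquad \eta_i=O(|z|+|\eps|).
\]
Take $\eps>0$ small. On the disk $|z|^m\le\eps/2$ we have $|G(z)|\le(1-\eps/4)|z|$, so this disk lies in the immediate basin of $p$. Outside it, $m\eps|w|\le2$, and
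\[
w(G(z))=w+1+m\eps w+O(|z|+\eps).
\]
So in a small attracting petal of $f$, the value of $\re w$ increases by at least $1/2$ until the orbit reaches the disk. Each petal overlaps the disk, so it lies in the immediate basin of $p$.

Thus any sequence $\eps_n\downarrow0$ is controlled. Let $Y_n$ consist of the other fixed points of $G$ near $p$. They are repelling, hence simple, so there are $m$ of them. Let $\Theta$ consist of the $m$ rays at $p$. By Lemma \ref{lem:count}, infinitely many $(g_n,p)$ are balanced. The petals at $p$ have disappeared, so $\kappa$ has decreased.

From now on, $p$ is attracting with immediate basin $U$.

\textbf{Case 2: a parabolic point $v$ lies on $\partial U$.} Let $q$ be its period, $F=f^q$ and $m=m(v)$. The rotation of $F$ at $v$ acts freely on $m$ petals and on $m+1$ rays, so it is trivial. We use an affine coordinate in which $F$ has the form of \S\ref{sec:gate}. We choose a petal $R$, a Fatou component $\Omega$, and a path $\gamma\subseteq\Omega\cap R$ from some $y$ to $F^{-1}(y)$, as follows.

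If $m=1$, take $\Omega=U$ and use $(*)$.

If $m\ge2$, then $m+1<2m$, so some repelling petal $R$ carries at most one of the rays. Rotate the coordinate so that $R$ has direction $0$. Let $\Omega$ be the immediate basin in the direction $-\pi/m$; it is not the basin of $A$. The overlap of the attracting and repelling sectors provides $\gamma$.

When $m\geq2$, we can also arrange that $y$ lies in the critical grand orbit of $\Omega$. To see this, take $y$ outside the post-critical set, which is discrete in $\Omega$. Choose a topological disk $D\subseteq\Omega$ that avoids this set and contains $y$ and a point $b$ of the grand orbit. Let $\psi_i$ be the inverse branch of $F^i$ on $D$ with $\psi_i(y)=F^{-i}(y)$. These branches take values in $K(f)$, and $\psi_i(y)\to v\in\partial K(f)$, so they converge to the constant $v$. For large $i$, they therefore carry a given path from $b$ to $y$ into $R$. Joining two consecutive images of this path by $F^{-i}(\gamma)$ gives a path in $\Omega\cap R$ from $\psi_i(b)$ to $F^{-1}(\psi_i(b))$, as required.

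By (B3), some $a\in A$ lies on the forward orbit of every critical point attracted to the cycle of $A$. Let $a',y',\gamma'$ be as in Proposition \ref{prop:gate}. Add to $Z$ the orbit segments from these critical points to $a'$. If $m\ge2$, also add the segment from $y'$ to the critical orbits in $\Omega$. Let $h$ vanish to order exactly $m$ at $v$, scaled so that $g_\eps^q$ is an unfolding of $F$. Let $\eps_N$ be given by the proposition, and put $g_N=g_{\eps_N}$ and $G=g_N^q$.

Let $V\Subset\Omega$ be a connected neighborhood of $\gamma'$. For large $N$, it lies in a Fatou component $\Omega_N$ of $g_N$. This follows from the stability of $U$ if $m=1$, and from Proposition \ref{prop:gate}(3) if $m\ge2$. Since $V$ contains $y'$ and $G^{-1}(y')$, the component $\Omega_N$ is $G$-invariant. By Proposition \ref{prop:gate}(2), $a'\in\Omega_N$. By Proposition \ref{prop:gate}(3), the critical orbits in the other petals at $v$ enter $G$-invariant basins of $v$ in bounded time. So the sequence is controlled.

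If $m=1$, the cycle of $v$ splits into two repelling cycles. Let $Y_N$ be their union, and let $\Theta$ consist of the $2q$ rays on the old cycle. By Lemma \ref{lem:count}, infinitely many $(g_N,p)$ are balanced.

If $m\ge2$, then $v$ remains parabolic with $m-1$ petals, and one new repelling cycle $Y_N$ of period $q$ appears. Let $\Theta$ consist of the rays through $R$ and their images, so that $\#\Theta\le q$. By Proposition \ref{prop:gate}(3), the other rays on the cycle of $v$ keep their landing points. By Lemma \ref{lem:count}, for infinitely many $N$ exactly $m$ rays land at $v$, and (B2) holds. By Proposition \ref{prop:gate}(1), two of the $m$ critical grand orbits attracted to the cycle of $v$ have merged. Each of the $m-1$ cycles of petals attracts a critical point, so (B3) holds.

In both subcases one cycle of petals has disappeared, so $\kappa$ has decreased.

\textbf{Case 3: no parabolic point lies on $\partial U$.} By (B2), $\partial U$ contains no periodic cut point. Since $f\notin\PH_d$, Lemma \ref{lem:bdry} applied to the model gives a critical point $v\in\partial U$. Choose it so that the orbit of $b=f(v)$ contains no critical point. Then $x=f^k(b)$ is a repelling point of some period $q$, for some $k$. Let $h-1$ vanish to high order at $v$, so that $g_\eps(v)=b+\eps$ and the orbit of $b$ is unchanged.

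Let $G_\eps^{-1}$ be the local inverse of $g_\eps^q$ at $x$, and let $\psi_\eps$ be the local inverse of $g_\eps^k$ sending $x$ to $b$. Take the path $\gamma$ of $(*)$ so close to $x$ that $\psi_0(y)\in U$. For small $\eps$, the point $\psi_\eps(y)$ and a neighborhood of $\gamma$ lie in the immediate basin $U_\eps$ of $p$. Adjust $\gamma$ to end at $G_\eps^{-1}(y)$. Its images under the maps $\psi_\eps\circ G_\eps^{-j}$ form a connected subset of the Fatou set. Hence
\[
b_j(\eps)=\psi_\eps\bigl(G_\eps^{-j}(y)\bigr)\in U_\eps\qquad\text{for all }j\ge0.
\]
The holomorphic functions $b_j$ tend uniformly to $b$. By Hurwitz's theorem, there are $\eps_j\to0$ with $b+\eps_j=b_j(\eps_j)$. For these parameters the image of $v$ lies in the immediate basin of $p$. The sequence is controlled, since the only critical orbits whose fate changes are those passing through $v$. By Lemma \ref{lem:count} with $\Theta=\emptyset$, infinitely many of these pairs are balanced. The critical point $v$ has left the Julia set, so $\kappa$ has decreased.
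\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bal}]
Apply Proposition \ref{prop:step}, induction on $\kappa$, and a diagonal argument.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:comb} gives (2)$\Leftrightarrow$(3), and Proposition \ref{prop:nec} gives (1)$\Rightarrow$(2). Let $(H,p)$ be inward.

Suppose that $H\ne\{p\}$, and let $(f,\hat p)$ be given by Proposition \ref{prop:model}. By Theorem \ref{thm:bal}, $f$ is a limit of polynomials in $\PH_d$ whose attracting fixed points tend to $\hat p$. Its model is not $z^d$, so $f\in\partial\PH_d$, and its pointed Hubbard tree is $(H,p)$.

If $H=\{p\}$, take $f=z^d+c$, where $c>0$ is the value for which $f$ has a fixed point of multiplier $1$. Then $z^d+c'\in\PH_d$ for $0\le c'<c$. The critical point of $f$ lies in an invariant parabolic basin, so the model of $f$ is $z^d$.
\end{proof}

\end{document}
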